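\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Je}{J_{\rm ext}}
\newcommand{\Ji}{J_{\rm int}}
\newcommand{\uin}{u^{\rm in}}
\newcommand{\usc}{u^{\rm sc}}
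\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Cloaking without a lossy layer]{Approximate electromagnetic cloaking without a lossy layer: optimal dependence on the frequency and on the object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the regularized transformation cloak for Maxwell's equations without a lossy layer. Nguyen and Tran proved that it hides a fixed piecewise $C^1$ object at a fixed frequency with visibility $O(\rho^3)$, where $\rho$ is the regularization parameter and the constant depends on the object and on the frequency. We determine this dependence. For measurable elliptic objects the visibility is $O(\rho^3+\rho^4/d)$, where $d\ge\rho^4$ is the distance to a set of critical frequencies and the constant depends on the object only through its ellipticity. \emph{Every} such object has critical frequencies and is fully visible at them. For \emph{arbitrary} passive objects the visibility is $O(\rho^3)$ in weak $L^1$, with respect to the frequency or to $\rho$, with a constant independent of the object. These bounds are optimal. In the time domain we obtain the order $\rho^3$ for all times, again with a constant independent of the object.
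\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Transformation cloaks go back to Pendry, Schurig, and Smith \cite{Pen} and to Leonhardt \cite{Leo}. The underlying map opens a point into a ball, and it had appeared in the work of Greenleaf, Lassas, and Uhlmann \cite{GLU} on Calder\'on's problem. The resulting medium is singular. In the regularization of Kohn, Shen, Vogelius, and Weinstein \cite{KSVW}, the point is replaced by a ball of radius $\rho$, and one asks how fast the visibility of the device decays as $\rho\to0$.

For the Helmholtz equation, a lossy layer inside the cloak makes the visibility small whatever the object; see \cite{KOVW} and the survey \cite{NV}. Without this layer there are cloak-busting objects \cite{KOVW}, and interior resonances can destroy cloaking \cite{GKLU,Ng}. Capdeboscq \cite{Cap} and Capdeboscq, Leadbetter, and Parker \cite{CLP} asked whether the busting frequencies are rare. For a ball of radius $\rho$ and arbitrary \emph{constant} index, it is shown in \cite{CLP} that the scattered field is $O(\rho^{1/3})$ outside a subset of $(0,\infty)$ of measure at most $\rho^{1/3}|\ln\rho|$. Related results are the resolvent bounds for most frequencies in \cite{LSW} and the frequency-uniform analysis of small acoustic bubbles in \cite{LS}.

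For Maxwell's equations, Weder \cite{Wed} identified the boundary condition that the singular cloak imposes on the object. Liu and Zhou \cite{LZ} constructed homogeneous objects, tuned to $\rho$ and to the frequency, that defeat the regularized cloak. Cloaks with conducting layers were studied in \cite{BLZ}. To our knowledge, the strongest results without a lossy layer are those of Nguyen and Tran \cite{NT}. They fix the frequency and a piecewise $C^1$ object, and prove that the visibility is $O(\rho^3)$ for exterior sources, even at resonance. For interior sources it is $O(\rho^2)$ or $O(\rho)$, according to whether a compatibility condition holds. Their constants come from compactness arguments and depend in an unspecified way on the frequency and on the object. In the time domain, the same authors \cite{NT2} obtained a bound of order $T\rho^3$ on $(0,T)$, this time with a lossy layer.

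Ideally, one would like the order $\rho^3$ with no lossy layer and with a constant that depends neither on the object nor on the frequency. We show that this fails for each single elliptic object, and we prove optimal substitutes. The results are as follows.
\begin{enumerate}
\item[i)] For measurable elliptic objects, the visibility is $O(\rho^3+\rho^4/d)$ for exterior sources and $O(\rho^2/d)$ for interior ones. Here $d\ge\rho^4$ is the distance to the critical frequencies, and the object enters the constants only through its ellipticity (Theorem~\ref{thm1}). At a fixed frequency this gives the estimates of \cite{NT} with no regularity assumption, together with the leading terms of the fields (Theorem~\ref{thm2}).
\item[ii)] Every elliptic object is fully visible at critical frequencies, which lie at a distance of order $\rho$ below its resonant frequencies (Theorem~\ref{thm3}).
\item[iii)] For all passive objects, with no prescribed bound on the coefficients, the visibility is $O(\rho^3)$ in weak $L^1$, with respect to the frequency or to $\rho$ (Theorem~\ref{thm4}).
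\item[iv)] In the time domain the visibility is $O(\rho^3)$ for all times, with no lossy layer and with a constant independent of the object (Theorem~\ref{thm5}).
\end{enumerate}

Our method differs from that of \cite{NT}. We write the effect of the cloak as a small perturbation of Weder's self-adjoint boundary condition. This uses a boundary triple built from the Hodge decomposition of tangential traces; such triples were developed for general domains by Eller and Karabash \cite{EK}. For iii) we use Kolmogorov's weak-type inequality for Herglotz functions. Weak-type bounds play a similar role for random operators \cite{AM}, and Herglotz functions underlie the sum rules for scattering and cloaking in \cite{SGK,CM}. Estimates uniform in the material of a small inclusion go back, in the static case, to Nguyen and Vogelius \cite{NV09}. As in \cite{NT}, the cloak is spherical, nondispersive, and free of sources.

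\section{Statement of the main results}

Let $B_r\subset\R^3$ be the open ball of radius $r$ centered at $0$. The object fills $B_1$ and the cloak fills $B_2\setminus B_1$. For $0<\rho<1/2$, set
\[
F_\rho(x)=\frac x\rho\ \text{ in }B_\rho,\qquad
F_\rho(x)=\frac{2-2\rho+|x|}{2-\rho}\,\frac{x}{|x|}\ \text{ in }B_2\setminus B_\rho,\qquad
F_\rho(x)=x\ \text{ elsewhere}.
\]
We write fields as $u=(E,H)$ and put $\cA u=(i\nabla\times H,-i\nabla\times E)$. The object is a bounded $6\times6$ matrix field $M$ in $B_1$. We call it \emph{elliptic} if $M=\diag(\eps,\mu)$, where $\eps,\mu$ are measurable, real, symmetric, and
\begin{equation}\label{ell}
\Lambda^{-1}I\le\eps,\mu\le\Lambda I\quad\text{a.e. in }B_1
\end{equation}
for some $\Lambda\ge1$. Let $M_c=M$ in $B_1$, and let $M_c=\diag(\eps_c,\eps_c)$ outside $B_1$, where $\eps_c=(DF_\rho DF_\rho^T/\det DF_\rho)\circ F_\rho^{-1}$.

Fix $R_0>2$ and an interval $\cI=[\omega_-,\omega_+]\subset(0,\infty)$, and set $K=B_{R_0}\setminus\bar B_{1/R_0}$. The current is $J=\Ji+\Je\in[L^2(\R^3)]^3$, where $\Ji$ vanishes outside $B_1$ and $\Je$ vanishes outside $B_{R_0}\setminus B_2$. At frequency $\omega>0$ we consider solutions $u_c=(E_c,H_c)\in[H_{\rm loc}(\curl,\R^3)]^2$ of
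\begin{equation}\label{max}
\cA u_c-\omega M_cu_c=(iJ,0)\quad\text{in }\R^3
\end{equation}
that satisfy the Silver--M\"uller radiation condition. Let $\uin$ be the radiating field generated by $\Je$ in vacuum, and set
\[
u_\rho=\big(DF_\rho^T(E_c\circ F_\rho),\,DF_\rho^T(H_c\circ F_\rho)\big),\qquad \usc=u_\rho-\uin .
\]
Outside $B_2$, one has $\usc=u_c-\uin$. Since $R_0$ is arbitrary, bounds for $\usc$ in $K$ cover every compact set outside the cloaked region. Norms without subscript are $L^2$ or $\ell^2$ norms, and $\la\cdot,\cdot\ra$ is the corresponding inner product. For elliptic objects we also use $(u,v)_M=\la Mu,v\ra$.

We need some notation for multipoles. Let $Y_n^m$ be orthonormal spherical harmonics, and put $U_n^m=\nabla_{\partial B_1}Y_n^m/\sqrt{n(n+1)}$ and $V_n^m=\hat x\times U_n^m$. Let $\cG$ be the $\ell^2$ space over the indices $\alpha=(n,m,p)$ with $n\ge1$, $|m|\le n$, $p\in\{1,2\}$. Sequences indexed by $n$ act on $\cG$ as diagonal operators. Let $X=[H(\curl,B_1)]^2$. For $u=(E,H)\in X$, denote by $E^U_{nm},E^V_{nm},H^U_{nm},H^V_{nm}$ the coefficients of the tangential traces on $\partial B_1$, and define
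\[
\big((\Gamma_0u)_{n,m,p}\big)_{p=1,2}=n^{1/2}\big(E^V_{nm},H^V_{nm}\big),\qquad
\big((\Gamma_1u)_{n,m,p}\big)_{p=1,2}=n^{-1/2}\big(-iH^U_{nm},iE^U_{nm}\big).
\]
Let $\psi_n(t)=tj_n(t)$, $\chi_n(t)=ty_n(t)$, and $\xi_n=\psi_n+i\chi_n$ be the Riccati--Bessel functions. If $\zeta$ is one of them, set
\[
e=\frac{\zeta(\omega|x|)}{|x|}V_n^m(\hat x),\quad h=\frac{\nabla\times e}{i\omega},\qquad
w_{n,m,1}[\zeta,\omega]=(e,h),\quad w_{n,m,2}[\zeta,\omega]=(-h,e).
\]
Then (see, e.g., \cite[Chapter 2]{KH})
\begin{equation}\label{ac}
\uin=\sum_\alpha a_\alpha w_\alpha[\psi_n,\omega]\ \text{ in }B_2,\qquad
\usc=\sum_\alpha c_\alpha w_\alpha[\xi_n,\omega]\ \text{ outside }\bar B_\rho .
\end{equation}

\begin{definition}
The near-field visibility $\cV(\omega,\rho)$ and the far-field visibility $\cS(\omega,\rho)$ are the least constants in $[0,\infty]$ such that every radiating solution of \eqref{max} with $\Ji=0$ satisfies
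\[
\|\usc\|_{H(\curl,K)}\le\cV\|\Je\|,\qquad\text{and}\qquad \|c\|\le\cS\|a\|\ \text{ whenever }a\in\cG .
\]
\end{definition}

Thus $\cS$ is the norm of the transition matrix. We will see that $\cS\le1$ for all passive objects, and that $\cS\le C\cV$ for $\omega\in\cI$.

\begin{definition}
For an elliptic object and $\omega\in\R\setminus\{0\}$, set
\[
\cN_\omega=\{v\in X:\ \cA v=\omega Mv,\ \Gamma_0v=0\},\qquad \cT_\omega=\{v\in\cN_\omega:\ \Gamma_1v=0\}.
\]
The frequency $\omega$ is \emph{resonant} if $\cN_\omega\ne\{0\}$. The elements of $\cT_\omega$ are the \emph{trapped modes}. We denote by $\cT$ the closed span of all the $\cT_\omega$, and by $P$ the $M$-orthogonal projection onto $\cT$.
\end{definition}

By Lemma~\ref{trace}, $\cN_\omega$ is the space $\cN$ of \cite{NT}. For piecewise $C^1$ coefficients, unique continuation gives $P=0$. For H\"older coefficients trapped modes can exist \cite{Dem}.

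\begin{definition}
A frequency $\omega>0$ is \emph{critical} if there are $v\in X$ and a nonzero sequence $(\varphi_\alpha)$ such that
\[
\cA v=\omega Mv,\qquad\Gamma_0v=n^{1/2}\chi_n(\omega\rho)\varphi,\qquad\Gamma_1v=n^{-1/2}\chi_n'(\omega\rho)\varphi .
\]
We denote the set of critical frequencies by $\Sigma_\rho$, and put $d=\min\{1,\dist(\omega,\Sigma_\rho)\}$.
\end{definition}

In other words, $v$ continues outside the object as a standing wave with no regular part. Our first result is uniform across resonances.

\begin{theorem}\label{thm1}
Let the object be elliptic. There are $\rho_0,C>0$, depending only on $\Lambda$, $\cI$, and $R_0$, such that the following holds for $\rho<\rho_0$. The set $\Sigma_\rho\cap\cI$ has at most $C$ points. For $\omega\in\cI$, a radiating solution of \eqref{max} exists if and only if
\begin{equation}\label{solv}
\int_{B_1}\Ji\cdot\bar{\mathbf E}\,dx=0\quad\text{for all }(\mathbf E,\mathbf H)\in\cT_\omega ,
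\end{equation}
and it is unique up to an element of $\cT_\omega$ extended by zero. If $d\ge\rho^4$, then
\begin{align}
\|\usc\|_{H(\curl,K)}&\le C\Big(\rho^3+\frac{\rho^4}{d}\Big)\|\Je\|+C\,\frac{\rho^2}{d}\|\Ji\|,\label{est1}\\
\|(I-P)u_c\|_X&\le\frac Cd\big(\rho^2\|\Je\|+\|\Ji\|\big).\label{est2}
\end{align}
\end{theorem}

We next fix the frequency. Let $\Pi$ be the orthogonal projection of $\cG$ onto $\Gamma_1\cN_\omega$. Let $a^{(1)}$ be the dipole part of $a$, obtained by setting the entries with $n\ge2$ to zero. Under \eqref{solv}, there is a unique $u_{-1}\in\cN_\omega$ that is $M$-orthogonal to $\cT_\omega$ and satisfies
\begin{equation}\label{um1}
\omega\la\Gamma_1u_{-1},\Gamma_1v\ra=-i\int_{B_1}\Ji\cdot\bar{\mathbf E}\,dx\quad\text{for all }v=(\mathbf E,\mathbf H)\in\cN_\omega .
\end{equation}

\begin{theorem}\label{thm2}
Fix an elliptic object and $\omega>0$, and assume \eqref{solv}. Let $u_c$ be the radiating solution that is $M$-orthogonal to $\cT_\omega$ in $B_1$. There is $u_0\in X$, depending linearly and continuously on $\Ji$ and independent of $\rho$ and $\Je$, such that, as $\rho\to0$,
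\begin{equation}\label{exp1}
u_c=\rho^{-1}u_{-1}+u_0+O(\rho\|J\|)\quad\text{in }X,
\end{equation}
and, in $[H(\curl,K)]^2$,
\begin{equation}\label{exp2}
\usc=i\sum_{\alpha:\,n=1}\Big[(\omega\rho)^3\big(\tfrac23-\Pi\big)a^{(1)}-\omega^2\rho\,\Gamma_1u_{-1}\Big]_\alpha w_\alpha[\xi_1,\omega]
+O\big(\rho^4\|\Je\|+\rho^2\|\Ji\|\big).
\end{equation}
\end{theorem}

The field $u_{-1}$ vanishes exactly when the compatibility condition of \cite{NT} holds. So, for small $\rho$, Theorem~\ref{thm2} contains the three main theorems of \cite{NT} and removes their regularity assumption. It also gives the rate of convergence in $B_1$ and the blow-up profile. Since $\|\frac23-\Pi\|\le\frac23$, the coefficient of $\rho^3$ is bounded independently of the object. The convergence is nevertheless never uniform in the frequency.

\begin{theorem}\label{thm3}
Every elliptic object has resonant frequencies $0<\lambda_1\le\lambda_2\le\dots\to\infty$ and numbers $\tau_j>0$ with the following property. For each $j$ and all small $\rho$, there is a critical frequency
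\begin{equation}\label{loc}
\omega_j(\rho)=\lambda_j(1-\tau_j\rho)+O(\rho^2),
\end{equation}
and
\[
\cS(\omega_j(\rho),\rho)=1,\qquad\liminf_{\rho\to0}\cV(\omega_j(\rho),\rho)>0 .
\]
For small $\rho$, every critical frequency in a given bounded interval is one of the $\omega_j(\rho)$. If $P=0$, the $\lambda_j$ are all the positive resonant frequencies.
\end{theorem}

This explains why cloaking holds \emph{at} a resonant frequency: the frequencies at which it fails are displaced by an amount of order $\rho$. At those frequencies a suitable interior source even radiates a field of size at least $\rho^{-2}$ (Proposition~\ref{opt1}).

We now drop \eqref{ell}. An object $M=M(\omega)$ is \emph{passive} if $z\mapsto zM(z)$ is continuous from $\{\im z>0\}\cup(0,\infty)$ into $[L^\infty(B_1)]^{6\times6}$, is holomorphic for $\im z>0$, and satisfies $\im(zM(z))\ge0$ a.e. Here $\im A=(A-A^*)/2i$. This class contains the elliptic objects, as well as conducting, dispersive, and bianisotropic ones. Below, $|\cdot|$ denotes outer Lebesgue measure.

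\begin{theorem}\label{thm4}
There is an absolute constant $C$ such that, for every passive object, all $t,\omega,\Omega>0$, and all $\rho,r\in(0,1/2)$,
\begin{equation}\label{weakS}
\big|\{\omega'\in(0,\Omega):\cS(\omega',\rho)>t\}\big|\le\frac{C\Omega^4\rho^3}{t},\qquad
\big|\{\rho'\in(0,r):\cS(\omega,\rho')>t\}\big|\le\frac{C\omega^3r^4}{t}.
\end{equation}
There are $\rho_0,C>0$, depending only on $\cI$ and $R_0$, such that, for every passive object, all $t>0$, $\omega\in\cI$, and $\rho,r<\rho_0$,
\begin{equation}\label{weakV}
\big|\{\omega'\in\cI:\cV(\omega',\rho)>t\}\big|\le\frac{C\rho^3}{t},\qquad
\big|\{\rho'\in(0,r):\cV(\omega,\rho')>t\}\big|\le\frac{Cr^4}{t}.
\end{equation}
\end{theorem}

The last inequality concerns a single frequency. If $\rho$ is drawn uniformly from $(0,r)$, then any given object has visibility at most $Cr^3/s$ with probability at least $1-s$. The proof of this inequality uses only $\im M(\omega)\ge0$, so it also covers lossless coefficients that change sign.

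In the time domain no exceptional set is needed. Let $M$ be elliptic and let $\sigma\ge0$ be a bounded conductivity supported in $\bar B_1$. Let $J(t)$ have the supports described above and vanish for $t<0$. Let $u_c$ be the finite energy solution of
\begin{equation}\label{time}
M_c\partial_tu_c+i\cA u_c+(\sigma E_c,0)=(-J,0),\qquad u_c=0\ \text{ for }t<0 .
\end{equation}
Define $\uin$, $u_\rho$, and $\usc$ as before, and write $\|J\|_{(m)}=\sum_{j\le m}\int_\R\|\partial_t^jJ(t)\|\,dt$.

\begin{theorem}\label{thm5}
There are $\rho_0,C>0$, depending only on $R_0$, such that for $\rho<\rho_0$,
\[
\sup_{t>0}\|\usc(t)\|_{L^2(K)}\le C\Big(\rho^3\|\Je\|_{(6)}+\rho^{3/2}\|\eps^{-1/2}\Ji\|_{(3)}\Big).
\]
\end{theorem}

The constant depends neither on $\Lambda$ nor on $\sigma$, and $\sigma=0$ is allowed. For comparison, \cite[Theorem 1.1]{NT2} gives the bound $CT\rho^3\|\Je\|_{H^{11}((0,\infty);L^2)}$ on $(0,T)$, for divergence-free exterior sources and with a lossy layer. We have not tried to minimize the number of time derivatives.

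Here is the idea of the time-harmonic proofs. With $k=\omega\rho$, the cloak and the exterior act on the object through a boundary condition $\Gamma_0u+b(k)\Gamma_1u=g$. The operator $b(k)$ equals $kI+O(k^3)$ and is self-adjoint up to $O(k^4)$, while $g=O(k^2)$. Theorems~\ref{thm1}--\ref{thm3} then follow from self-adjoint perturbation theory. For a passive object, the map $g\mapsto-\Gamma_1u$ is a Herglotz function of $k$ bounded by $2/\im k$, which leads to Theorem~\ref{thm4}. Theorem~\ref{thm5} is proved separately, by using the same corrector for the source and for the observation.

Section~\ref{s3} contains the reduction to $B_1$ and other preliminary facts. The theorems are proved in Section~\ref{s4}. Section~\ref{s5} shows that Theorems~\ref{thm1} and \ref{thm4} are optimal.

\section{Preliminaries}\label{s3}

We start with the trace theorem, in the form that we need.

\begin{lemma}\label{trace}
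The map $(\Gamma_0,\Gamma_1):X\to\cG\times\cG$ is bounded and has a bounded right inverse. For $u,v\in X$,
\begin{equation}\label{green}
\la\cA u,v\ra-\la u,\cA v\ra=\la\Gamma_0u,\Gamma_1v\ra-\la\Gamma_1u,\Gamma_0v\ra .
\end{equation}
Moreover, $\Gamma_0u=0$ if and only if $\nabla\times E\cdot\nu=\nabla\times H\cdot\nu=0$ on $\partial B_1$.
\end{lemma}

\begin{proof}
The tangential trace maps $H(\curl,B_1)$ boundedly onto the space of tangential fields with $\sum(n^{-1}|E^U_{nm}|^2+n|E^V_{nm}|^2)<\infty$; see \cite[Chapter 5]{KH}. This is the first assertion. Identity \eqref{green} follows by applying twice the formula
\[
\la\nabla\times E,E'\ra-\la E,\nabla\times E'\ra=\sum_{n,m}\big(E^U_{nm}\overline{E'^V_{nm}}-E^V_{nm}\overline{E'^U_{nm}}\big).
\]
Finally, $\nabla\times E\cdot\nu=-\sum\sqrt{n(n+1)}\,E^V_{nm}Y_n^m$.
\end{proof}

Set $N_n=(2n-1)!!$ and define the functions
\[
\beta_n=-n\frac{\chi_n}{\chi_n'},\qquad b_n=-n\frac{\xi_n}{\xi_n'},\qquad\kappa_n=\frac{n^{1/2}}{\xi_n'},\qquad\eta_n=\frac{\psi_n'}{\xi_n'} .
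\]

\begin{lemma}\label{bessel}
There is $k_0\in(0,1/4)$ such that these functions are holomorphic for $|k|\le k_0$ and satisfy there, uniformly in $n$,
\begin{gather*}
\beta_n(k)=k+O(k^3),\qquad b_n(k)=k+O(k^3),\qquad|\beta_n'(k)-1|\le\tfrac12,\\
\kappa_n(k)=-\frac{ik^{n+1}}{n^{1/2}N_n}\big(1+O(k^2)\big),\qquad
\eta_n(k)=-\frac{i(n+1)k^{2n+1}}{n(2n+1)N_n^2}\big(1+O(k^2)\big).
\end{gather*}
If $\im k\ge0$, then $\im b_n(k)\ge\frac12\im k$. If $0<k\le k_0$, then $\beta_n(k)$ is real and
\begin{equation}\label{bb}
\im b_n=|\kappa_n|^2>0,\qquad|\beta_n-b_n|\le2|\kappa_n|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The power series of $j_n$ and $y_n$ \cite[\S10.53]{DLMF} give
\begin{equation}\label{series}
\psi_n(t)=\frac{t^{n+1}p_n(t)}{(2n+1)N_n},\qquad\chi_n(t)=-\frac{N_n\tilde p_n(t)}{t^n},
\end{equation}
where $p_n,\tilde p_n$ are entire and $|p_n(t)-1|,\,|\tilde p_n(t)-1|\le e^{|t|^2/2}-1$. By Cauchy's estimates,
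\[
\psi_n'(k)=\frac{(n+1)k^n}{(2n+1)N_n}\big(1+O(k^2)\big),\qquad\chi_n'(k)=\frac{nN_n}{k^{n+1}}\big(1+O(k^2)\big).
\]
Hence $\xi_n=i\chi_n(1+O(k^3))$ and $\xi_n'=i\chi_n'(1+O(k^3))$. The expansions follow, and $\beta_n',b_n'=1+O(k^2)$. The Wronskian identity $\psi_n\chi_n'-\psi_n'\chi_n=1$ gives $\beta_n-b_n=n/(\xi_n'\chi_n')$, and $\im b_n=n/|\xi_n'|^2$ on the real axis. This proves \eqref{bb}. Integrating $b_n'$ vertically from the real axis gives the lower bound for $\im b_n$.
\end{proof}

The next lemma reduces \eqref{max} to a problem in $B_1$. It holds for any bounded $M$.

\begin{lemma}\label{reduce}
Let $k=\omega\rho$ and $f=(i\Ji,0)$. The restriction $u$ to $B_1$ of a radiating solution of \eqref{max} satisfies
\begin{equation}\label{match}
\Gamma_0u=n^{1/2}\big(\psi_n(k)a+\xi_n(k)c\big),\qquad\Gamma_1u=n^{-1/2}\big(\psi_n'(k)a+\xi_n'(k)c\big).
\end{equation}
If $k\le k_0$, it satisfies
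\begin{equation}\label{bvp}
(\cA-\omega M)u=f,\qquad\Gamma_0u+b(k)\Gamma_1u=g,
\end{equation}
where
\begin{equation}\label{gc}
g=i\kappa(k)a,\qquad\text{and moreover}\qquad c=\kappa(k)\Gamma_1u-\eta(k)a .
\end{equation}
Conversely, if $k\le k_0$, each solution $u\in X$ of \eqref{bvp} with these $f$ and $g$ is the restriction of exactly one radiating solution.
\end{lemma}

\begin{proof}
By the invariance of Maxwell's equations under changes of variables, $u_\rho$ solves the vacuum equations with source $\Je$ outside $B_\rho$, and $u=\rho u_\rho(\rho\,\cdot)$ in $B_1$. We have $\rho w_\alpha[\zeta,\omega](\rho\,\cdot)=w_\alpha[\zeta,k]$. The tangential part of $h$ in the definition of $w_\alpha[\zeta,k]$ is $i|x|^{-1}\zeta'(k|x|)U_n^m$. So \eqref{match} expresses the continuity of the tangential traces. Eliminating $c$ with the Wronskian identity gives \eqref{bvp} and \eqref{gc}.

Conversely, given $u$, solve the exterior radiation problem for $\usc$ so that the tangential traces of the electric fields match; this problem is uniquely solvable \cite{KH}. Then, for each $\alpha$, one of the two equations in \eqref{match} holds. The other follows from \eqref{bvp}, since $b_n(k)\ne0$.
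\end{proof}

We next compare coefficients with norms of fields.

\begin{lemma}\label{coef}
There are $\rho_0,C>0$, depending only on $\cI$ and $R_0$, such that for $\omega\in\cI$ and $\rho<\rho_0$,
\begin{align}
|g_\alpha|&\le(C\rho)^{n+1}\|\Je\|,\label{gbd}\\
\|c_\alpha w_\alpha[\xi_n,\omega]\|_{H(\curl,K)}&\le(C\rho)^{n+1}|(\Gamma_1u)_\alpha|+(C\rho)^{2n+1}\|\Je\|.\label{cbd}
\end{align}
Moreover, $\|c\|\le C\|\usc\|_{L^2(B_{R_0}\setminus B_2)}$, and every $a\in\cG$ is generated by some $\Je$ with $\|\Je\|\le C\|a\|$. In particular, $\cS\le C\cV$.
\end{lemma}

\begin{proof}
By \eqref{series}, we have $\|w_\alpha[\xi_n,\omega]\|_{H(\curl,K)}\le C^nN_n$ and
\[
C^{-n}/N_n\le\|w_\alpha[\psi_n,\omega]\|_{L^2(B_2)}\le\|w_\alpha[\psi_n,\omega]\|_{L^2(B_{2R_0})}\le C^n/N_n .
\]
For the lower bound, integrate over a small fixed ball. Multipoles with different indices are orthogonal on every sphere centered at $0$, and $\|\uin\|_{L^2(B_2)}\le C\|\Je\|$. Hence $|a_\alpha|\le C^nN_n\|\Je\|$. Now \eqref{gbd} and \eqref{cbd} follow from \eqref{gc} and Lemma~\ref{bessel}.

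The Wronskian identity gives $|\xi_n|^2+|\xi_n'|^2\ge2$ on $(0,\infty)$. Therefore $\|\usc\|^2_{L^2(B_{R_0}\setminus B_2)}\ge2(R_0-2)\|c\|^2$.

Given $a\in\cG$, let $(E^a,H^a)=\sum a_\alpha w_\alpha[\psi_n,\omega]$. By the upper bound above and interior regularity, $\|E^a\|_{H^2(B_{R_0})}\le C\|a\|$. Take $\theta\in C_c^\infty(B_{R_0})$ equal to $1$ near $\bar B_2$. Set $E=\theta E^a$, $H=(i\omega)^{-1}\nabla\times E$, and $\Je=\nabla\times H+i\omega E$. Then $\uin=(E,H)$, and $\Je$ has the required properties.
\end{proof}

Finally, we recall a local form of Kolmogorov's inequality, with its classical proof (cf.\ \cite[Chapter III]{Gar}). For $\ell>0$, set
\[
D_\ell=\{k:\ |k-3\ell/2|<\ell,\ \im k>0\},\qquad k_\ell=(3+i)\ell/2 .
\]

\begin{lemma}\label{kolm}
Let $\Phi$ be continuous on $\bar D_\ell$ and holomorphic in $D_\ell$, with $\im\Phi\le0$. Then, with an absolute constant $C$,
\[
\big|\{k\in[\ell,2\ell]:|\Phi(k)|>t\}\big|\le C\ell\,|\Phi(k_\ell)|/t\quad\text{for all }t>0 .
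\]
\end{lemma}

\begin{proof}
Since $\re(i\Phi)\ge0$, the harmonic function $\re\big(i\Phi/(i\Phi+t)\big)$ is nonnegative. It is at least $1/2$ where $|\Phi|\ge t$, and at most $|\Phi(k_\ell)|/t$ at $k_\ell$. The harmonic measure of $D_\ell$ at $k_\ell$ has density at least $1/(C\ell)$ on $[\ell,2\ell]$. The conclusion follows.
\end{proof}

\section{Proofs of the main results}\label{s4}

\subsection{Some useful lemmas}

In this subsection the object is elliptic, and $[L^2(B_1)]^6$ carries the inner product $(\cdot,\cdot)_M$. Unless stated otherwise, constants depend only on $\Lambda$ and $\cI$. For a bounded operator $B$ on $\cG$, set
\[
L_B(\omega)u=\big((\cA-\omega M)u,\ \Gamma_0u+B\Gamma_1u\big),\qquad u\in X .
\]
For $0\le k\le k_0$, let $A_k$ be the operator $M^{-1}\cA$ with domain $\{u\in X:\Gamma_0u+\beta(k)\Gamma_1u=0\}$.

The operator $A_k$ is self-adjoint. Indeed, it is symmetric by \eqref{green}. If $v$ is in the domain of its adjoint, then $v\in X$, and \eqref{green} gives $\la\Gamma_1u,\Gamma_0v+\beta\Gamma_1v\ra=0$ for all $u\in D(A_k)$. Since $\Gamma_1u$ is arbitrary, $v\in D(A_k)$. Note that $\cN_\omega=\ker(A_0-\omega)$.

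If $e\in\cT_\lambda$ and $u\in X$, then $(M^{-1}\cA u,e)_M=\lambda(u,e)_M$ by \eqref{green}. So the expansion of $Pu$ in an orthonormal basis of trapped modes converges in $X$, and
\begin{equation}\label{Pcomm}
\Gamma_0Pu=\Gamma_1Pu=0,\qquad M^{-1}\cA Pu=PM^{-1}\cA u .
\end{equation}
Thus $\cT$ reduces every $A_k$, and the part of $A_k$ in $\cT$ does not depend on $k$. Let $A_k'$ be the part in $\cT^\perp$. By the definitions, when $\omega\rho\le k_0$,
\begin{equation}\label{crit}
\omega\in\Sigma_\rho\quad\text{if and only if}\quad\omega\text{ is an eigenvalue of }A'_{\omega\rho}.
\end{equation}
We also use the unitary map $u=(E,H)\mapsto\tilde u=(E,-H)$. It anticommutes with $M^{-1}\cA$, and it preserves $\cT$, $\|\Gamma_0u\|$, and $\|\Gamma_1u\|$.

\begin{lemma}\label{spec0}
There is $\delta\in(0,1)$, depending only on $\Lambda$, such that the nonzero spectrum of $A_0$ is discrete and lies outside $(-2\delta,2\delta)$. The number of nonzero eigenvalues in $[-\Omega,\Omega]$, counted with multiplicity, is bounded in terms of $\Lambda$ and $\Omega$. The operator $A_0'$ has infinitely many positive eigenvalues.
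\end{lemma}

\begin{proof}
The kernel of $A_0$ consists of the pairs of gradients. For $u\in X$, let $u^\circ$ be its projection onto the orthogonal complement of this kernel for the unweighted inner product. Both components of $u^\circ$ are divergence free and have zero normal trace. By Friedrichs' inequality \cite[Chapter I, \S3]{GR}, $\|u^\circ\|_{H^1}\le C\|\cA u\|$. If $u$ is $M$-orthogonal to the kernel, then $\|u\|_M^2=(u,u^\circ)_M$, so
\[
\|u\|_M\le\Lambda^{1/2}\|u^\circ\|\le C\|\cA u\| .
\]
This gives the gap and, by Rellich's theorem, the discreteness. On the span of the eigenvectors with $0<|\lambda|\le\Omega$, the map $u\mapsto u^\circ$ is injective and $\|u^\circ\|_{H^1}\le C\Omega\|u^\circ\|$. The min-max principle for the Neumann Laplacian then bounds the dimension of this span.

Suppose that $A_0'$ has only finitely many positive eigenvalues. By the symmetry $u\mapsto\tilde u$, it has only finitely many nonzero ones, so $\cT^\perp\subset D(A_0)=\ker\Gamma_0$. Then \eqref{Pcomm} gives $\Gamma_0=0$ on $X$, contradicting Lemma~\ref{trace}.
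\end{proof}

Let $\lambda_1\le\lambda_2\le\cdots$ be the positive eigenvalues of $A_0'$, repeated according to multiplicity. On each eigenspace the form $\|\Gamma_1v\|^2$ is positive definite, because the eigenspace contains no nonzero trapped mode. Let $\tau_j>0$ be the eigenvalues of this form relative to $\|v\|_M^2$, in decreasing order within each eigenspace. Let $j_0\le C$ be the number of indices with $\lambda_j\le\omega_++3$.

\begin{lemma}\label{speck}
For $\rho<\rho_0$ there are numbers $\omega_j(\rho)=\lambda_j+O(\rho)$, $j\le j_0$, with the following properties.
\begin{enumerate}
\item[i)] $\Sigma_\rho\cap(0,\omega_++1]\subset\{\omega_j(\rho):j\le j_0\}\subset\Sigma_\rho$.
\item[ii)] Let $\omega\in\cI$ and $k=\omega\rho$. Then $\omega$ is not in the essential spectrum of $A_k$, and its distance to the spectrum of $A_k'$ is at least $d/C$. If $d<1$, then $A_k'$ has an eigenvalue $\lambda\ge\delta$ with $|\lambda-\omega|\le2d$.
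\item[iii)] Expansion \eqref{loc} holds, with a remainder that depends on the object.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas~\ref{trace} and \ref{spec0}, $L_0(\delta)$ has an inverse of norm at most $C$. By a Neumann series, $L_{\beta(k)}(\delta)$ is invertible for small $k$, and its inverse is Lipschitz in $k$. Hence $R_k=(A_k'-\delta)^{-1}$ is bounded and Lipschitz in $k$ as a map from $\cT^\perp$ into $X$.

The operator $R_k$ is self-adjoint on $\cT^\perp$. The positive spectrum of $R_0$ consists of the eigenvalues $m_j=(\lambda_j-\delta)^{-1}$, which tend to $0$. The rest of its spectrum lies in $[-1/\delta,0]$. So the essential spectrum of $R_k$ lies below $Ck$. Let $m_j(k)$ be the $j$th max-min value of $R_k$, so that $|m_j(k)-m_j(k')|\le C|k-k'|$.

For $j\le j_0$ we have $m_j\ge1/(\omega_++3)$. Thus, for small $k$, $\lambda_j(k)=\delta+1/m_j(k)$ is an eigenvalue of $A_k'$, with Lipschitz constant at most $C$ in $k$. The remaining spectrum of $R_k$ lies in $[-1/\delta-Ck,\,m_{j_0+1}+Ck]$. So the remaining spectrum of $A_k'$ lies in
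\begin{equation}\label{rest}
(-\infty,Ck]\cup[\omega_++2,\infty).
\end{equation}

For small $\rho$, the function $\omega\mapsto\omega-\lambda_j(\omega\rho)$ changes sign on $[0,\omega_++4]$, and its difference quotients lie in $[1/2,3/2]$. Let $\omega_j(\rho)$ be its unique zero. Then
\[
\tfrac12|\omega-\omega_j(\rho)|\le|\omega-\lambda_j(\omega\rho)|\le\tfrac32|\omega-\omega_j(\rho)| .
\]
Together with \eqref{crit} and \eqref{rest}, this proves i) and ii).

Applying \eqref{green} to elements of the ranges of $R_0$ and $R_k$ gives
\[
R_k-R_0=(\Gamma_1R_k)^*\beta(k)\Gamma_1R_0=k(\Gamma_1R_0)^*\Gamma_1R_0+O(k^2).
\]
First-order perturbation theory for an isolated eigenvalue of finite multiplicity yields $m_j(k)=m_j+km_j^2\tau_j+O(k^2)$. Hence $\lambda_j(k)=\lambda_j-k\tau_j+O(k^2)$, and iii) follows from $\omega_j=\lambda_j(\omega_j\rho)$.
\end{proof}

We can now restore the radiation loss, that is, replace $\beta$ by $b$.

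\begin{lemma}\label{stab}
Let $\omega\in\cI$, $\rho<\rho_0$, $k=\omega\rho$, $f\in[L^2(B_1)]^6$, and $g\in\cG$. Problem \eqref{bvp} is solvable if and only if $\la f,e\ra=0$ for all $e\in\cT_\omega$, and its solution is unique modulo $\cT_\omega$. If $d\ge\rho^4$, then
\[
\|(I-P)u\|_X\le\frac Cd\big(\|f\|+\|g\|\big).
\]
\end{lemma}

\begin{proof}
Taking $v=u$ in \eqref{green} and using \eqref{bb}, we get for every solution
\begin{equation}\label{energy}
\|\kappa\Gamma_1u\|^2=\im\la g,\Gamma_1u\ra-\im\la f,u\ra .
\end{equation}
So the kernel of $L_b(\omega)$ is $\cT_\omega$. By Lemmas~\ref{trace} and \ref{speck}, $L_\beta(\omega)$ is Fredholm of index zero. So is $L_b(\omega)$, because $b-\beta$ is compact. By \eqref{green}, its range is orthogonal to $\cT_\omega\times\{0\}$. Counting dimensions proves the first assertion.

By \eqref{Pcomm}, we may assume that $Pu=0$, after replacing $f$ by $M(I-P)M^{-1}f$. We have $L_\beta(\omega)u=(f,g')$ with $g'=g+(\beta-b)\Gamma_1u$. Choose $u'\in X\cap\cT^\perp$ with $\Gamma_0u'=g'$, $\Gamma_1u'=0$, and $\|u'\|_X\le C\|g'\|$. Then $u-u'\in D(A_k')$. With $m=\|f\|+\|g\|$, Lemma~\ref{speck} ii) gives
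\[
\|u\|_X\le\frac Cd\big(m+\|(\beta-b)\Gamma_1u\|\big).
\]
By \eqref{bb} and \eqref{energy},
\[
\|(\beta-b)\Gamma_1u\|\le C\rho^2\|\kappa\Gamma_1u\|\le C\rho^2m^{1/2}\|u\|_X^{1/2}.
\]
Young's inequality yields $\|u\|_X\le C(d^{-1}+\rho^4d^{-2})m$, which proves the estimate.
\end{proof}

\subsection{Elliptic objects -- Proofs of Theorems~\ref{thm1}, \ref{thm2}, and \ref{thm3}}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The bound on the number of critical frequencies follows from Lemma~\ref{speck} i). Existence and uniqueness follow from Lemmas~\ref{reduce} and \ref{stab}. There are $2(2n+1)$ indices of degree $n$, so summing \eqref{gbd} and \eqref{cbd} gives, for small $\rho_0$,
\[
\|g\|\le C\rho^2\|\Je\|,\qquad\|\usc\|_{H(\curl,K)}\le C\rho^2\|\Gamma_1u\|+C\rho^3\|\Je\| .
\]
The first inequality and Lemma~\ref{stab} give \eqref{est2}. Since $\Gamma_1u=\Gamma_1(I-P)u$, the second then gives \eqref{est1}.
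\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Here constants depend on the object and on $\omega$, and all fields in $B_1$ are taken $M$-orthogonal to $\cT_\omega$. Choose $\cI$ containing $\omega$. By Lemma~\ref{speck}, and since $\tau_j>0$, we have $d\ge\rho/C$ for small $\rho$. Also, $A_0-\omega$ is boundedly invertible on $\cT\ominus\cT_\omega$. Hence, by Lemma~\ref{stab} and \eqref{Pcomm},
\begin{equation}\label{apri}
\|u\|_X\le C\rho^{-1}\|L_b(\omega)u\| .
\end{equation}
By \eqref{green} and the Fredholm alternative for $A_0$, the problem $L_0(\omega)u=(f,g)$ is solvable if and only if $\la f,v\ra=\la g,\Gamma_1v\ra$ for all $v\in\cN_\omega$. In that case it has a unique solution with $\Pi\Gamma_1u=0$, and this solution depends boundedly on the data. By linearity, we may treat the two sources separately.

Assume first that $\Je=0$. By \eqref{um1}, we can solve successively
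\[
L_0(\omega)u_0=(f,-\omega\Gamma_1u_{-1}),\qquad\Pi\Gamma_1u_0=0,\qquad L_0(\omega)u_1=(0,-\omega\Gamma_1u_0).
\]
Since $b=\omega\rho+O(\rho^3)$,
\[
L_b(\omega)\big(\rho^{-1}u_{-1}+u_0+\rho u_1\big)=\big(f,O(\rho^2\|f\|)\big).
\]
By \eqref{apri}, $u=\rho^{-1}u_{-1}+u_0+O(\rho\|f\|)$.

Assume next that $\Ji=0$. Choose $v_{-1}\in\cN_\omega$ with $\Gamma_1v_{-1}=\Pi g$, and solve $L_0(\omega)v_0=(0,g-\Pi g)$. Then
\[
L_b(\omega)(k^{-1}v_{-1}+v_0)=\big(0,g+O(\rho\|g\|)\big).
\]
By \eqref{apri}, $u=k^{-1}v_{-1}+O(\|g\|)$. Lemma~\ref{bessel} and \eqref{gbd} give $g=k^2a^{(1)}+O(\rho^3\|\Je\|)$. So $\|u\|_X\le C\rho\|\Je\|$ and $\Gamma_1u=k\Pi a^{(1)}+O(\rho^2\|\Je\|)$.

Adding the two cases gives \eqref{exp1} and
\[
\Gamma_1u=\rho^{-1}\Gamma_1u_{-1}+k\Pi a^{(1)}+O\big(\rho^2\|\Je\|+\|\Ji\|\big).
\]
Insert this in \eqref{gc}, and use $\kappa_1=-ik^2+O(k^4)$ and $\eta_1=-\frac{2i}{3}k^3+O(k^5)$. The terms with $n\ge2$ are controlled by \eqref{cbd}. This proves \eqref{exp2}.
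\end{proof}

Before proving Theorem~\ref{thm3}, we check that $\cS\le1$ whenever $\im M(\omega)\ge0$. Let $\Ji=0$ and $a\in\cG$. By \eqref{green}, \eqref{match}, and the Wronskian identity,
\begin{equation}\label{pass}
0\le\im\la\cA u,u\ra=\im\la\Gamma_0u,\Gamma_1u\ra=-\re\la a,c\ra-\|c\|^2 .
\end{equation}
Hence $\|c\|\le\|a\|$.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Lemmas~\ref{spec0} and \ref{speck} give everything except the statements on visibility. Let $\omega=\omega_j(\rho)$, and let $v$ and $\varphi$ be as in the definition of a critical frequency. Then $\varphi=n^{1/2}\Gamma_1v/\chi_n'(k)\in\cG$. Since $\chi_n=i\psi_n-i\xi_n$, the field $v$ satisfies \eqref{match} with $a=i\varphi$ and $c=-a$. By Lemmas~\ref{reduce} and \ref{coef}, $v$ is the restriction of a radiating solution generated by an exterior source. So $\cS\ge1$, and equality holds by \eqref{pass}. The lower bound for $\cV$ follows from $\cS\le C\cV$.
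\end{proof}

\subsection{Passive objects -- Proof of Theorem~\ref{thm4}}

The following lemma treats the variation of $\omega$ and the variation of $\rho$ at the same time.

\begin{lemma}\label{herg}
Let $0<\ell\le k_0/3$. Let $\cM:\bar D_\ell\to[L^\infty(B_1)]^{6\times6}$ be continuous, holomorphic in $D_\ell$, and such that $\im\cM\ge0$. There is a Borel function $q:[\ell,2\ell]\to[0,\infty]$ satisfying
\begin{equation}\label{qweak}
|\{q>t\}|\le C/t\quad\text{for all }t>0,
\end{equation}
with $C$ absolute, which has the following property. If $q(k)<\infty$, and if $u\in X$ satisfies $\cA u=\cM(k)u$ and $\Gamma_0u+b(k)\Gamma_1u=g$, then
\begin{equation}\label{qbd}
\sum_\alpha4^{-n}|(\Gamma_1u)_\alpha|\le q(k)\sup_\alpha4^n|g_\alpha| .
\end{equation}
\end{lemma}

\begin{proof}
For $\gamma>0$ and $k\in\bar D_\ell$, consider
\begin{equation}\label{lossy}
(\cA-\cM(k)-i\gamma)u=f,\qquad\Gamma_0u+b(k)\Gamma_1u=g .
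\end{equation}
By \eqref{green}, every solution satisfies
\begin{equation}\label{en2}
\gamma\|u\|^2+\la(\im\cM)u,u\ra+\la(\im b)\Gamma_1u,\Gamma_1u\ra=\im\la g,\Gamma_1u\ra-\im\la f,u\ra .
\end{equation}
The equation bounds $\|u\|_X$ by a multiple of $\|u\|+\|f\|$. Hence $\|u\|_X\le C_{\gamma,\cM}(\|f\|+\|g\|)$. The same bound holds with $(\cM,b)$ replaced by $(s\cM,sb)$, for $0\le s\le1$. For $s=0$ the problem is uniquely solvable, since $\cA$ is self-adjoint on $\ker\Gamma_0$. By the method of continuity, \eqref{lossy} is uniquely solvable.

Let $Q^\gamma(k)$ be the map $g\mapsto\Gamma_1u$ for $f=0$. It is continuous on $\bar D_\ell$ and holomorphic in $D_\ell$. By \eqref{en2} and Lemma~\ref{bessel},
\[
\im\la Q^\gamma(k)g,g\ra\le0,\qquad\|Q^\gamma(k_\ell)\|\le4/\ell .
\]
By polarization, each matrix entry $Q^\gamma_{\alpha\alpha'}$ is a linear combination of four functions $\la Q^\gamma g,g\ra$ with $\|g\|\le2$. Lemma~\ref{kolm} therefore gives
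\[
\big|\{k\in[\ell,2\ell]:|Q^\gamma_{\alpha\alpha'}(k)|>t\}\big|\le C/t .
\]
Set $q^\gamma=\sum_{\alpha,\alpha'}4^{-n-n'}|Q^\gamma_{\alpha\alpha'}|$ and $C_1=\sum_{\alpha,\alpha'}2^{-n-n'}<\infty$. If $q^\gamma(k)>C_1t$, then $|Q^\gamma_{\alpha\alpha'}(k)|>2^{n+n'}t$ for some $\alpha,\alpha'$. Summing over $\alpha$ and $\alpha'$ shows that $q^\gamma$ satisfies \eqref{qweak}, uniformly in $\gamma$. By Fatou's lemma, so does $q=\liminf_{j\to\infty}q^{1/j}$.

Now let $u$ be as in the statement, and let $u^\gamma$ solve \eqref{lossy} with data $(0,g)$. Then $y=u^\gamma-u$ solves \eqref{lossy} with data $(i\gamma u,0)$. By \eqref{en2},
\[
\la(\im b)\Gamma_1y,\Gamma_1y\ra\le\gamma\|u\|\|y\|-\gamma\|y\|^2\le\gamma\|u\|^2/4 .
\]
Since $\im b_n(k)>0$, each coordinate of $\Gamma_1u^\gamma$ converges to that of $\Gamma_1u$ as $\gamma\to0$. Inequality \eqref{qbd} holds for $u^\gamma$ and $q^\gamma$, and it passes to the limit by Fatou's lemma.
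\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
We regard $\cS$ and $\cV$ as functions of $k=\omega\rho$. When $\rho$ is fixed, take $\cM(k)=(k/\rho)M(k/\rho)$. When $\omega$ is fixed, take the constant function $\cM(k)=\omega M(\omega)$. In both cases Lemma~\ref{herg} applies for $\ell\le k_0/3$. By \eqref{gc}, Lemma~\ref{bessel}, and \eqref{qbd},
\begin{equation}\label{Sq}
\cS\le C\big(\ell^3+\ell^4q(k)\big)\quad\text{for }k\in[\ell,2\ell].
\end{equation}
We claim that, for all $\ell,t>0$,
\begin{equation}\label{dyad}
\big|\{k\in[\ell,2\ell]:\cS>t\}\big|\le C\ell^4/t .
\end{equation}
If $t$ is at most a fixed multiple of $\ell^3$, this is trivial. Otherwise, it follows from \eqref{Sq} and \eqref{qweak} when $\ell\le k_0/3$. When $\ell>k_0/3$, the set is empty, since $\cS\le1$. Summing \eqref{dyad} over dyadic intervals gives $|\{k\in(0,\ell):\cS>t\}|\le C\ell^4/t$. Returning to the variable $\omega$ or $\rho$, we obtain \eqref{weakS}.

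For $\omega\in\cI$ and $\rho<\rho_0$, estimates \eqref{gbd}, \eqref{cbd}, and \eqref{qbd} give \eqref{Sq} with $\cV$ in place of $\cS$, and with $C$ depending only on $\cI$ and $R_0$. The same argument then proves \eqref{weakV}.
\end{proof}

\subsection{The time domain -- Proof of Theorem~\ref{thm5}}

Constants in this subsection depend only on $R_0$. By mollification, we may assume that $J$ is smooth in time. Let $\mathcal O=B_{2R_0}\setminus\bar B_{1/(2R_0)}$ and $\rho<1/(8R_0)$. We use two standard facts about the vacuum equation $\partial_tv+i\cA v=0$.

First, if $v_0$ is supported in $\bar B_R$, then $\cA e^{-it\cA}v_0$ is divergence free and solves the wave equation with Cauchy data supported in $\bar B_R$. By Huygens' principle,
\begin{equation}\label{huy}
\cA e^{-it\cA}v_0=0\quad\text{in }B_2,\quad\text{for }|t|>R+2 .
\end{equation}
Second, let $v$ be a divergence-free solution in an open set $\mathcal O_1$, and let $\mathcal O_2\subset\subset\mathcal O_1$. Three applications of the interior div-curl estimate give, for each integer $s$,
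\begin{equation}\label{reg}
\|v(t)\|_{H^{s+3}(\mathcal O_2)}\le C\sum_{j\le3}\|\partial_t^jv(t)\|_{H^s(\mathcal O_1)} .
\end{equation}

\smallskip\noindent\emph{Step 1: the incident field.} By Duhamel's formula and \eqref{huy},
\[
\|\partial_t\uin(t)\|_{H^{-1}(B_2)}\le C\int_{t-R_0-2}^t\|\Je(s)\|\,ds .
\]
The same holds for all time derivatives. By \eqref{reg} and the embedding $H^2\subset L^\infty$,
\begin{equation}\label{inc}
\int_\R\|\partial_t\uin(t)\|_{L^\infty(B_1)}\,dt\le C\|\Je\|_{(3)} .
\end{equation}

\smallskip\noindent\emph{Step 2: a corrector.} Take $\theta\in C_c^\infty(B_{2\rho})$ with $0\le\theta\le1$, $\theta=1$ on $B_\rho$, and $|\nabla\theta|\le C/\rho$. Let $v$ be a field that is smooth and solves the vacuum equation in $B_1$. Define, separately for its electric and magnetic parts,
\[
\phi(t,x)=\int_0^1x\cdot v(t,sx)\,ds,\qquad v^\sharp=(1-\theta)v-\phi\nabla\theta=v-\nabla(\theta\phi)-\theta(v-\nabla\phi).
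\]
Then $v^\sharp=0$ in $B_\rho$, $v^\sharp=v$ outside $B_{2\rho}$, and $|v^\sharp|\le C\|v\|_{L^\infty(B_1)}$ in $B_1$. We have
\[
(\partial_t+i\cA)v^\sharp=(\partial_t+i\cA)v+r_v,\qquad r_v=-\partial_t\phi\,\nabla\theta-i[\cA,\theta](v-\nabla\phi).
\]
Poincar\'e's formula reads $v-\nabla\phi=\int_0^1(\nabla\times v)(t,sx)\times sx\,ds$, and $|\cA v|=|\partial_tv|$ in $B_1$. So $r_v$ vanishes outside $B_{2\rho}\setminus B_\rho$, and
\begin{equation}\label{res}
\|r_v(t)\|\le C\rho^{3/2}\|\partial_tv(t)\|_{L^\infty(B_1)} .
\end{equation}

\smallskip\noindent\emph{Step 3: the energy estimate.} The field $u_\rho$ solves the pulled-back version of \eqref{time}. Its medium is the vacuum outside $B_\rho$, and its energy equals that of $u_c$. Since $(\uin)^\sharp$ vanishes in $B_\rho$, the field $z=u_\rho-(\uin)^\sharp$ solves the same system with $\Je$ removed and with the additional source $-r_{\uin}$. The energy inequality, \eqref{inc}, and \eqref{res} give
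\begin{equation}\label{en3}
\sup_t\|z(t)\|_{L^2(\R^3\setminus B_\rho)}+\int_\R\|r_{\uin}(t)\|\,dt\le C\mathcal E,\qquad
\mathcal E=\rho^{3/2}\|\Je\|_{(3)}+\|\eps^{-1/2}\Ji\|_{(0)} .
\end{equation}

\smallskip\noindent\emph{Step 4: duality.} Fix $t>0$ and $v_0\in[C_c^\infty(\mathcal O)]^6$, and set $v(s)=e^{-i(s-t)\cA}v_0$. The group $e^{-is\cA}$ preserves Sobolev norms, so \eqref{huy} gives
\[
\sup_s\|v(s)\|_{L^\infty}+\int_\R\|\partial_sv(s)\|_{L^\infty(B_1)}\,ds\le C\|v_0\|_{H^3}.
\]
We have $v^\sharp(t)=v_0$. Since $v^\sharp$ vanishes in $B_\rho$, testing the equation for $z$ against it does not involve the object, and gives
\[
\la z(t),v_0\ra=\int_0^t\big(\la z,r_v\ra-\la r_{\uin},v^\sharp\ra\big)\,ds .
\]
Both $r_v$ and $r_{\uin}$ vanish outside $B_{2\rho}\setminus B_\rho$. By \eqref{res} and \eqref{en3}, the right side is bounded by $C\rho^{3/2}\mathcal E\|v_0\|_{H^3}$. Thus
\[
\|z(t)\|_{H^{-3}(\mathcal O)}\le C\rho^{3/2}\mathcal E .
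\]
Apply this also to the sources $\partial_t^jJ$ with $j\le3$. In $\mathcal O$, the field $z$ equals $\usc$ and solves the vacuum equation with zero initial data, so it is divergence free. The theorem follows from \eqref{reg} with $s=-3$. \qed

\section{Optimality of the degree of visibility}\label{s5}

We first show that the factor $1/d$ in \eqref{est2} is attained by every elliptic object.

\begin{proposition}\label{opt1}
In the setting of Theorem~\ref{thm1}, let $\Je=0$ and $d<1$. There is $\Ji\ne0$ satisfying \eqref{solv} such that
\[
\|(I-P)u_c\|_X\ge\frac{\|\Ji\|}{C(d+\rho^4)} .
\]
If $\omega$ is critical, then also $\|u_c\|_{L^2(B_{R_0}\setminus B_2)}\ge\|\Ji\|/(C\rho^2)$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the eigenvalue in Lemma~\ref{speck} ii), and let $v=(\mathbf E,\mathbf H)$ be an eigenvector with $\|v\|_M=1$. Take $\Ji=\eps\mathbf E$. Then $M^{-1}f=\frac i2(v+\tilde v)\in\cT^\perp$, so \eqref{solv} holds. Since $\|\Gamma_0v\|\le C\rho$, identity \eqref{green} for $v$ and $\tilde v$ gives $2\lambda(v,\tilde v)_M=O(\rho)$. Hence $|\la f,v\ra|\ge1/4$ for small $\rho$. Applying \eqref{green} to $u$ and $v$, we obtain
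\[
\la f,v\ra=(\lambda-\omega)(u,v)_M+\la(\beta-b)\Gamma_1u,\Gamma_1v\ra .
\]
Here $c=\kappa\Gamma_1u$, so by \eqref{bb},
\[
\tfrac14\le Cd\,\|(I-P)u\|_X+C\rho^2\|c\|\le C(d+\rho^4)\|(I-P)u\|_X .
\]
Since $\|\Ji\|\le C$, this proves the first claim. The second follows from the first of these inequalities with $d=0$ and from Lemma~\ref{coef}.
\end{proof}

The other examples are homogeneous. Let $\eps=(s/Z)I$ and $\mu=sZI$, where $s,Z>0$. Fix $\alpha=(1,0,1)$, write $w_\alpha[\psi_1,s\omega]=(e,h)$, and set $G=\psi_1/\psi_1'$. The field $v=(e,h/Z)$ solves $\cA v=\omega Mv$. If $\psi_1'(s\omega)\ne0$, then \eqref{green} shows that every solution of \eqref{bvp} satisfies
\begin{equation}\label{mie}
\big(ZG(s\omega)+b_1(k)\big)(\Gamma_1u)_\alpha=g_\alpha-\frac{Z\la f,v\ra}{\psi_1'(s\omega)} .
\end{equation}
Taking $f=0$ and letting $a$ be the unit vector of index $\alpha$, we get from \eqref{gc}
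\begin{equation}\label{Slow}
\cS\ge\frac{k^4}{C\,|ZG(s\omega)+b_1(k)|}-Ck^3 .
\end{equation}

By Theorem~\ref{thm2}, the term $\rho^3$ in \eqref{est1} is attained at every nonresonant frequency. The next result deals with the other two terms.

\begin{proposition}\label{opt2}
Let $\eps=\mu=I$, and let $\cI$ be a sufficiently small interval centered at the first positive zero $\omega_*$ of $j_1$. There is $C>0$ such that the following holds for small $\rho$ and all $\omega\in\cI$ with $d\ge\rho^4$. For $\Je=0$ and some $\Ji\ne0$,
\[
\|\usc\|_{L^2(K)}\ge\frac{\rho^2}{Cd}\|\Ji\| .
\]
If moreover $d\le\rho/C$, then $\cV\ge\rho^4/(Cd)$.
\end{proposition}

\begin{proof}
Since $G(\omega_*)=0$ and $G'(\omega_*)=1$, the function $G(\omega)+\beta_1(\omega\rho)$ has a zero $\omega^\sharp=\omega_*+O(\rho)$. At $\omega^\sharp$, the six regular dipoles are eigenvectors of $A_{\omega^\sharp\rho}$. As $j_n(\omega_*)\ne0$ for $n\ge2$, we have $\dim\cN_{\omega_*}=6$. By the proof of Lemma~\ref{speck}, $\omega^\sharp$ is therefore the only critical frequency near $\omega_*$. So $d=|\omega-\omega^\sharp|$, and
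\[
|G(\omega)+b_1(\omega\rho)|\le C(d+\rho^4)\le2Cd .
\]
The first claim follows from \eqref{mie} with $\Ji=e$ and $g=0$, together with \eqref{gc} and Lemma~\ref{coef}. The second follows from \eqref{Slow} and $\cS\le C\cV$.
\end{proof}

Finally, all four bounds in Theorem~\ref{thm4} are attained, already by homogeneous lossless objects.

\begin{proposition}\label{opt3}
Let $\omega_0$ be an interior point of $\cI$. There is $C>0$ such that, for each small $r$, some homogeneous elliptic object satisfies
\[
\big|\{\omega\in\cI:\cS(\omega,r)>t\}\big|\ge\frac{r^3}{Ct},\qquad
\big|\{\rho\in(0,r):\cS(\omega_0,\rho)>t\}\big|\ge\frac{r^4}{Ct}
\]
for all $t$ with $Cr^3\le t\le1/C$. The same holds for $\cV$.
\end{proposition}

\begin{proof}
Between the first positive zeros of $\psi_1'$ and $\psi_1$, the function $G$ takes every negative value. Choose $t_0$ there with $G(t_0)=-1$, and set $s=t_0/\omega_0$ and $Z=\beta_1(\omega_0r)$. Then $ZG(s\omega_0)+\beta_1(\omega_0r)=0$ and $Z\le Cr$. For $\omega$ near $\omega_0$ and $r/2\le\rho\le r$, Lemma~\ref{bessel} gives
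\[
|ZG(s\omega)+b_1(\omega\rho)|\le C\big(r|\omega-\omega_0|+|\rho-r|+r^4\big).
\]
By \eqref{Slow}, after enlarging $C$, we have $\cS(\omega,\rho)>t$ whenever $r|\omega-\omega_0|+|\rho-r|\le r^4/(Ct)$ and $t$ is in the stated range. This proves the claim for $\cS$. The claim for $\cV$ follows from $\cS\le C\cV$.
\end{proof}

\end{document}
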